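\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\shadow}[2]{\mathcal{S}^{#1}(#2)}
\newcommand{\leqc}{\leq_{c}}
\newcommand{\leqp}{\leq_{+}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hR}{\hat{\mathcal{R}}}

\begin{document}

\title{Shadows and Barriers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"uckerhoff and Huesmann proved that a Skorokhod embedding $\tau$ of $\nu$ is the
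hitting time of a barrier by $(X_t,B_t)_{t\geq0}$, where $X$ is an increasing process
with inverse $(T_l)_{l\geq 0}$, exactly when
$$\P[B_\tau\in\cdot\,,\tau\geq T_l]=\shadow{\nu}{\P[B_{T_l}\in\cdot\,,\tau\geq T_l]}
\qquad\text{for all } l\geq0,$$
with $\mathcal S^\nu$ the shadow in $\nu$. We give a short and elementary proof of the
full result, including the explicit barrier and the case of randomized stopping times.
The proof rests on a single operation, stopping the Brownian motion at its first visit
to a point, and uses nothing about shadows beyond their definition.
\end{abstract}

\maketitle

\section{Introduction}

Consider a probability space $(\Omega,\mathcal A,\P)$ with a complete right-continuous
filtration $\F=(\F_t)_{t\geq0}$, and an $\F$-Brownian motion $B$ with $B_0\sim\mu$. A
finite $\F$-stopping time $\tau$ solves the Skorokhod Embedding Problem with target
$\nu$ if
\begin{equation}\tag{$\SEP(\mu,\nu)$}
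B_\tau\sim\nu\quad\text{and}\quad (B_{t\wedge\tau})_{t\geq0}\text{ is uniformly integrable.}
\end{equation}
In that case $\mu$ and $\nu$ have finite first moments and are in convex order,
$\mu\leqc\nu$, that is, $\int\varphi\de\mu\leq\int\varphi\de\nu$ for every convex
$\varphi:\R\to\R$.

\subsection*{Main Result}

Several well-known solutions stop when the pair $(X_t,B_t)$ enters a barrier, for some
increasing process $X$. Examples are the Root embedding \cite{Ro69}, with $X_t=t$, and
the left-monotone embedding \cite{BeHeTo17}, with $X_t=\exp(-B_0)$. Br\"uckerhoff and
Huesmann \cite{BrHu24} characterized such solutions in terms of shadows. The purpose of
this note is to give a simpler proof of their theorem.

We write $\Law(Z;A):=\P[Z\in\cdot\,,A]$. For finite measures on $\R$, the relation
$\alpha\leqp\beta$ means that $\alpha(C)\leq\beta(C)$ for all Borel sets $C$, and
$U_\alpha(x):=\int|y-x|\de\alpha(y)$ is the potential function of $\alpha$.

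\begin{definition}\label{def:intro}
\leavevmode
\begin{itemize}
\item[(i)] A \emph{barrier} is a closed set $\cR\subset[0,\infty)\times\R$ which
contains $[l,\infty)\times\{x\}$ whenever it contains $(l,x)$.
\item[(ii)] The \emph{shadow} $\shadow{\nu}{\eta}$ of a finite measure $\eta$ in $\nu$
is the least element, with respect to $\leqc$, of the set
$\{\xi:\eta\leqc\xi\leqp\nu\}$.
\item[(iii)] A \emph{level process} is an adapted, right-continuous, increasing process
$(X_t)_{t\geq0}$ with values in $[0,\infty)$ such that
$\P[\exists s<t:X_s=X_t=l]=0$ for every $l\geq0$.
\item[(iv)] A \emph{regular time-change} is a left-continuous, increasing family
$(T_l)_{l\geq0}$ of $[0,\infty]$-valued stopping times such that $T_0=0$,
$T_\infty:=\lim_{l\to\infty}T_l=\infty$, and $\P[\lim_{k\downarrow l}T_k=T_l]=1$ for
every $l\geq0$.
\end{itemize}
\end{definition}

\begin{theorem}[Br\"uckerhoff--Huesmann]\label{thm:intro}
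For a solution $\tau$ of $\SEP(\mu,\nu)$, the following statements are equivalent.
\begin{itemize}
\item[(i)] For some level process $X$ and some barrier $\cR$,
\begin{equation}\label{eq:barrier}
\tau=\inf\{t\geq0:(X_t,B_t)\in\cR\}\quad\text{a.s.}
\end{equation}
\item[(ii)] For some regular time-change $T$ and all $l\geq0$,
\begin{equation}\label{eq:shadow}
\Law(B_\tau;\tau\geq T_l)=\shadow{\nu}{\Law(B_{T_l};\tau\geq T_l)}.
\end{equation}
\end{itemize}
More precisely, if (i) holds with $X$, then (ii) holds with
$T_l=\inf\{t\geq0:X_t\geq l\}$. If (ii) holds with $T$, then (i) holds with
$X_t=\sup\{l\geq0:T_l\leq t\}$ and the barrier
\begin{equation}\label{eq:contact}
\hR:=\{(l,x)\in[0,\infty)\times\R:U_{\Law(B_{T_l\wedge\tau})}(x)=U_\nu(x)\}.
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{BrHu24}, the equivalence is proved for each given pair $(X,T)$
(Theorem~\ref{thm:main}), and it extends to randomized stopping times
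(Corollary~\ref{cor:rst}).
\end{remark}

\subsection*{Idea of the Proof}

Fix $l$ and $x$, and shorten $\tau$ by stopping at the first visit to $x$ from time
$T_l$ on. The set $\hR$ consists of the pairs $(l,x)$ for which this changes nothing
(Lemma~\ref{lem:visit}). We use this description twice.

First, $(X,B)$ does not enter $\hR$ before $\tau$ (Lemma~\ref{lem:bound}). A path that
did would go on to cover a whole interval with rational endpoints, and would thus run
into the tip of $\hR$ over that interval. There are countably many such tips, and each
is almost surely avoided.

Second, \eqref{eq:shadow} holds if and only if the mass
$\zeta=\Law(B_\tau;\tau<T_l)$ that has already been stopped sits on points $x$ with
$(l,x)\in\hR$ (Lemma~\ref{lem:shadow}). Sufficiency is a maximum principle. For
necessity, draw the point $x$ at random according to $\zeta$ and shorten $\tau$ as
above. The paths that are cut short deposit at most the measure $\zeta$, which is
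exactly the room that $\Law(B_\tau;\tau\geq T_l)$ leaves in $\nu$. So we obtain a more
concentrated competitor for the shadow, unless almost no path is cut short.

By the second statement, \eqref{eq:shadow} holds for all $l$ precisely when
$(X_\tau,B_\tau)\in\hR$ a.s. By the first, $\tau$ is then the hitting time of $\hR$.

\section{Related Literature}

The only earlier proof of Theorem~\ref{thm:intro} that we know of is the original one;
all comparisons and statement numbers below refer to the arXiv version of
\cite{BrHu24}. That proof builds on the theory of shadows, which originates with Rost
\cite{Ro71} and with Beiglb\"ock and Juillet \cite{BeJu16}. The passage from barriers
to shadows uses the associativity of shadows, the decomposition into irreducible
components and the solvability of auxiliary embedding problems (Corollaries~3.10
and~3.11 there). The converse uses the convex hull formula of Beiglb\"ock, Hobson and
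Norgilas \cite{BeHoNo22} for the potential of a shadow, followed by Dini's theorem and
a discretization (Lemmas~4.8 and~4.9). Both directions need an upper bound on $\tau$,
obtained from a dyadic approximation of the barrier and a separate treatment of the
local minima of its boundary (Proposition~4.6).

None of these results on shadows and embeddings, and neither discretization, is needed
below. We keep from \cite{BrHu24} the candidate $\hR$, the plan of comparing $\tau$ with
its hitting time from both sides, the correspondence between $X$ and $T$, and the
observation that every barrier for $\tau$ lies in $\hR$. The statements of
Lemma~\ref{lem:bound} and of the ``only if'' half of Lemma~\ref{lem:shadow} are also
found there. Our proof of Lemma~\ref{lem:bound} uses minimizers over rational
intervals, which appear in \cite{BrHu24} to count the values of local minima.

It is classical that an embedding cannot cross a point at which the initial and
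terminal potentials agree (cf.\ \cite{Co08,BeJu16}), and Lemma~\ref{lem:visit} is a
form of this fact. For the Root embedding, the description of the barrier as a contact
set of potentials is studied in \cite{CoWa13,GaObZo21}. Lemma~\ref{lem:shadow} says
that a shadow fills up the target wherever mass passes by. This principle is familiar
from Rost's filling scheme \cite{Ro71} and from partial balayage \cite{GuSa94}. Kim and
Kim \cite{KiKi21} prove such a saturation property under density constraints in $\R^d$,
and on the line it can be read off from the formula in \cite{BeHoNo22}. Testing
optimality by stopping some paths earlier is also a known idea, see for instance the
stop-go pairs of \cite{BeCoHu17}. What this note contributes is the one-step competitor
\eqref{eq:competitor}, the direct proof of Lemma~\ref{lem:bound}, and the reduction of
both implications of the theorem to Lemma~\ref{lem:shadow}.

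\section{Preliminary Results}

\subsection{Notation}

Throughout, $\tau$ is a solution of $\SEP(\mu,\nu)$. ``Increasing'' is meant in the
weak sense, $\inf\emptyset=\infty$, and $[s,t)=\emptyset$ if $s\geq t$.

\subsection{Stopping Times}

We use three textbook facts (cf.\ \cite{ReYo99}).

\begin{itemize}
\item[(S1)] \emph{Optional stopping.} If $\sigma\leq\rho\leq\tau$ are stopping times,
then $\E[B_\rho\,|\,\F_\sigma]=B_\sigma$. In particular the variables $B_\sigma$,
$\sigma\leq\tau$, are uniformly integrable, and Jensen's inequality gives
$\Law(B_\sigma;A)\leqc\Law(B_\rho;A)$ for $A\in\F_\sigma$.

\item[(S2)] \emph{Oscillation.} If $\sigma$ is a stopping time, then a.s.\ on
$\{\sigma<\tau\}$ the set $\{B_t:\sigma\leq t<\tau\}$ is a neighbourhood of $B_\sigma$.
Indeed, by the strong Markov property, $B$ takes values on both sides of $B_\sigma$
immediately after $\sigma$.

\item[(S3)] \emph{Hitting times.} The first entrance time of a right-continuous adapted
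process into a closed set is a stopping time. When it is finite, the process lies in
the set at that time.
\end{itemize}

\subsection{Potential Functions}

The following standard lemma is all the potential theory we need.

\begin{lemma}\label{lem:potential}
Let $\alpha$ and $\beta$ be finite measures on $\R$ with the same mass and the same
finite first moment. Then $U_\beta-U_\alpha$ is continuous and tends to $0$ at
$\pm\infty$. Moreover, $\alpha\leqc\beta$ if and only if $U_\alpha\leq U_\beta$.
\end{lemma}

\begin{proof}
Affine functions integrate to $0$ against $\beta-\alpha$. Hence
$(U_\beta-U_\alpha)(x)=2\int(y-x)^\pm\de(\beta-\alpha)(y)$ for either sign, and the
first claim follows by dominated convergence. The second holds because $|\cdot-x|$ is
convex and every convex function is an increasing limit of finite sums
$y\mapsto a+by+\sum_ic_i|y-x_i|$ with $c_i\geq0$.
\end{proof}

\section{Proof of the Main Result}

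Subsection~\ref{ssec:inverse} matches level processes with time-changes. In
Subsection~\ref{ssec:bound} we describe $\hR$ in terms of paths and show that it is not
entered before $\tau$. Subsection~\ref{ssec:shadow} treats \eqref{eq:shadow} for a
single $l$, and Subsection~\ref{ssec:conclusion} combines these results.

\subsection{Level Processes and Time-Changes}\label{ssec:inverse}

\begin{lemma}\label{lem:inverse}
If $X$ is a level process, then $T_l:=\inf\{t\geq0:X_t\geq l\}$ is a regular
time-change. If $T$ is a regular time-change, then $X_t:=\sup\{l\geq0:T_l\leq t\}$ is a
level process. In both cases
\begin{equation}\label{eq:adjoint}
T_l\leq t\iff l\leq X_t\qquad\text{for all }l,t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The infimum, if finite, is attained by right-continuity. The supremum is finite since
$T_\infty=\infty$, and is attained by left-continuity and $T_0=0$. This gives
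\eqref{eq:adjoint}, which shows that $X$ is adapted if and only if all $T_l$ are
stopping times. It also shows that $\{t:X_t\geq l\}=[T_l,\infty)$ is closed and that
$\{l:T_l\leq t\}=[0,X_t]$ is compact and contains $0$. So the increasing maps $X$ and
$T$ are right- and left-continuous, respectively, with $T_0=0$ and $T_\infty=\infty$.
Finally, with $T_{l+}:=\lim_{k\downarrow l}T_k$ we have
$(T_l,T_{l+})\subset\{t:X_t=l\}\subset[T_l,T_{l+}]$. Thus $X$ takes the value $l$ more
than once if and only if $T_l<T_{l+}$.
\end{proof}

From now on, $X$ is a level process and $T$ a regular time-change, related by
\eqref{eq:adjoint}.

\subsection{The Contact Set}\label{ssec:bound}

For $l\geq0$ and $x\in\R$ put
\[
g(l,x):=\E|B_\tau-x|-\E|B_{T_l\wedge\tau}-x|
\quad\text{and}\quad
\rho_{l,x}:=\tau\wedge\inf\{t\geq T_l:B_t=x\}.
\]
The set in \eqref{eq:contact} is $\hR=\{g=0\}$. We denote its hitting time by
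\[
\hat\tau:=\inf\{t\geq0:(X_t,B_t)\in\hR\}.
\]

\begin{lemma}\label{lem:visit}
We have $g(l,x)=\E|B_\tau-B_{\rho_{l,x}}|$. Moreover, $(l,x)\in\hR$ if and only if,
almost surely, $B$ does not visit $x$ during $[T_l,\tau)$.
\end{lemma}

\begin{proof}
Write $\sigma:=T_l\wedge\tau$ and $\rho:=\rho_{l,x}$, so that
$\sigma\leq\rho\leq\tau$. The path avoids $x$ on $[\sigma,\rho)$, and either
$\rho=\tau$ or $B_\rho=x$. Therefore
\[
|B_\rho-x|-|B_\sigma-x|=\operatorname{sgn}(B_\sigma-x)(B_\rho-B_\sigma)
\quad\text{and}\quad
|B_\tau-x|-|B_\rho-x|=|B_\tau-B_\rho|.
\]
The first expression has mean zero by (S1). Adding the two and taking expectations gives
the formula.

It remains to see that $B_\rho=B_\tau$ a.s.\ forces $\rho=\tau$ a.s. In that case (S1)
yields $B_{(\rho+t)\wedge\tau}=\E[B_\tau\,|\,\F_{(\rho+t)\wedge\tau}]=B_\rho$ a.s.\ for
all rational $t\geq0$. So $B$ is constant on $[\rho,\tau]$, and $\rho=\tau$ by (S2).
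\end{proof}

\begin{lemma}\label{lem:bound}
The set $\hR$ is a barrier, and $\tau\leq\hat\tau$ a.s.
\end{lemma}

\begin{proof}
If $l_n\to l$, then $T_{l_n}\to T_l$ a.s., so
$B_{T_{l_n}\wedge\tau}\to B_{T_l\wedge\tau}$ in $L^1$ by uniform integrability. Hence
$g$ is continuous and $\hR$ is closed. Since $[T_l,\tau)$ shrinks as $l$ grows,
Lemma~\ref{lem:visit} shows that $\hR$ is a barrier.

For each compact interval $J$ with rational endpoints such that
$\hR\cap([0,\infty)\times J)$ is non-empty, choose a point $(l_J,x_J)$ of this closed
set with the smallest first coordinate. By Lemma~\ref{lem:visit}, almost surely,
\begin{equation}\label{eq:avoid}
\text{for every such $J$, the path $B$ does not visit $x_J$ during $[T_{l_J},\tau)$.}
\end{equation}
On the other hand, by (S3) and (S2), a.s.\ on $\{\hat\tau<\tau\}$ we have
$(X_{\hat\tau},B_{\hat\tau})\in\hR$, and there is a compact interval $J$ with rational
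endpoints such that
\[
B_{\hat\tau}\in J\subset\{B_t:\hat\tau\leq t<\tau\}.
\]
Then $l_J\leq X_{\hat\tau}$ by minimality, that is, $T_{l_J}\leq\hat\tau$. As $B$ visits
$x_J\in J$ during $[\hat\tau,\tau)$, this contradicts \eqref{eq:avoid}. Hence
$\P[\hat\tau<\tau]=0$.
\end{proof}

\subsection{A Criterion for the Shadow}\label{ssec:shadow}

\begin{lemma}\label{lem:shadow}
Fix $l\geq0$. Then \eqref{eq:shadow} holds if and only if $(l,B_\tau)\in\hR$ a.s.\ on
$\{\tau<T_l\}$.
\end{lemma}

\begin{proof}
Let $A:=\{\tau\geq T_l\}\in\F_{T_l\wedge\tau}$ and
\[
\eta:=\Law(B_{T_l};A),\qquad \xi:=\Law(B_\tau;A),\qquad \zeta:=\Law(B_\tau;A^c).
\]
Then $\eta\leqc\xi$ by (S1), $\xi+\zeta=\nu$, and $g(l,\cdot)=U_\xi-U_\eta$. The claim
is that $\xi=\shadow{\nu}{\eta}$ if and only if $g(l,\cdot)=0$ $\zeta$-a.e.

\emph{Only if.} For $x\in\R$ let $\xi_x:=\Law(B_{\rho_{l,x}};A)$. By (S1), and because
$B_{\rho_{l,x}}\in\{B_\tau,x\}$,
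\[
\eta\leqc\xi_x\leqp\xi+\delta_x.
\]
Consequently the mixture\footnote{The map $(x,\omega)\mapsto\rho_{l,x}(\omega)$ is
jointly measurable, since on $\{T_l\leq t\}$ the path visits $x$ during $[T_l,t]$ if and
only if $\min_{[T_l,t]}B\leq x\leq\max_{[T_l,t]}B$. So $(\xi_x)_{x\in\R}$ is a kernel.}
\begin{equation}\label{eq:competitor}
\xi':=(1-\zeta(\R))\,\xi+\int\xi_x\de\zeta(x)
\end{equation}
satisfies $\eta\leqc\xi'\leqp\xi+\zeta=\nu$. If $\xi$ is the shadow, it follows that
$\xi\leqc\xi'$. We test this with $\varphi(y):=\sqrt{1+y^2}$. Since $\rho_{l,x}=\tau$ on
$A^c$, we get
\[
\int\E\big[\varphi(B_\tau)-\varphi(B_{\rho_{l,x}})\big]\de\zeta(x)
=\int\varphi\de\xi-\int\varphi\de\xi'\leq0.
\]
By (S1) and Jensen's inequality the expectation on the left is non-negative, and since
$\varphi$ is strictly convex it vanishes only if $B_\tau=B_{\rho_{l,x}}$ a.s. By
Lemma~\ref{lem:visit}, $g(l,x)=0$ for $\zeta$-a.e.\ $x$.

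\emph{If.} Let $\xi'$ be any measure with $\eta\leqc\xi'\leqp\nu$. By
Lemma~\ref{lem:potential} we have to show that $w:=U_\xi-U_{\xi'}\leq0$. Suppose not,
and let $I$ be a connected component of the open set $\{w>0\}$. On $I$ we have
$g(l,\cdot)=U_\xi-U_\eta\geq w>0$, so $\zeta(I)=0$. Thus $\xi-\xi'$ agrees on $I$ with
the non-negative measure $\nu-\xi'$. It follows that
\[
w(x)=\int|y-x|\de(\xi-\xi')(y)
\]
is convex on $I$, because the points $y\notin I$ contribute an affine function of
$x\in I$. By Lemma~\ref{lem:potential}, $w$ tends to $0$ at both ends of $I$, whether
these are finite or infinite. Hence $w\leq0$ on $I$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:intro}}\label{ssec:conclusion}

In view of Lemma~\ref{lem:inverse}, and since $\hR$ is a barrier, the next statement
contains Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $\tau$ solve $\SEP(\mu,\nu)$, and let the level process $X$ and the regular
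time-change $T$ be related by \eqref{eq:adjoint}. The following statements are
equivalent.
\begin{itemize}
\item[(i)] Equation \eqref{eq:barrier} holds for some barrier $\cR$.
\item[(ii)] Equation \eqref{eq:shadow} holds for all $l\geq0$.
\item[(iii)] $\tau=\hat\tau$ a.s.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:adjoint} we have $\{\tau<T_l\}=\{X_\tau<l\}$.

\emph{(i) $\Rightarrow$ (ii):} Let $(l,x)\in\cR$. A visit to $x$ at a time
$t\in[T_l,\tau)$ would give $X_t\geq l$, hence $(X_t,B_t)\in\cR$ before $\tau$, which
a.s.\ does not happen. So $\cR\subset\hR$ by Lemma~\ref{lem:visit}. Since $\tau$ is
finite, $(X_\tau,B_\tau)\in\cR$ a.s.\ by (S3). For every $l\geq0$ we therefore have
$(l,B_\tau)\in\cR\subset\hR$ a.s.\ on $\{X_\tau<l\}$, and Lemma~\ref{lem:shadow} gives
\eqref{eq:shadow}.

\emph{(ii) $\Rightarrow$ (iii):} By Lemma~\ref{lem:shadow}, almost surely
$(l,B_\tau)\in\hR$ for all rational $l>X_\tau$. As $\hR$ is closed,
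$(X_\tau,B_\tau)\in\hR$, and so $\hat\tau\leq\tau$ a.s. The opposite inequality is
Lemma~\ref{lem:bound}.

\emph{(iii) $\Rightarrow$ (i):} Take $\cR=\hR$, which is a barrier by
Lemma~\ref{lem:bound}.
\end{proof}

A randomized stopping time can be represented as an ordinary stopping time on
$([0,1]\times\Omega,\mathrm{Leb}\otimes\P)$, equipped with the usual augmentation of
$(\mathcal B([0,1])\otimes\F_t)_{t\geq0}$ (cf.\ \cite[Theorem~3.8]{BeCoHu17}). The
conditions $\SEP(\mu,\nu)$, \eqref{eq:barrier} and \eqref{eq:shadow} are then read on
this space.

\begin{corollary}\label{cor:rst}
Theorem~\ref{thm:main} remains true if $\tau$ is a randomized stopping time. In
particular, a randomized solution of $\SEP(\mu,\nu)$ that satisfies \eqref{eq:shadow}
for all $l\geq0$ is a.s.\ equal to an $\F$-stopping time.
\end{corollary}

\begin{proof}
On the product space, $B$ is still a Brownian motion, $X$ a level process and $T$ a
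regular time-change, so Theorem~\ref{thm:main} applies there. Since $\hR$ is a
deterministic closed set and $(X,B)$ is $\F$-adapted, $\hat\tau$ is an $\F$-stopping
time by (S3).
\end{proof}

\end{document}
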